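\documentclass[11pt]{amsart}

\usepackage[a4paper,left=30mm,right=30mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\RR}{\mathscr R}
\newcommand{\MM}{\mathscr M}
\newcommand{\TT}{\mathscr T}
\newcommand{\mm}{\mathfrak m}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
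\numberwithin{equation}{section}

\title[Semicontinuity of characteristic multiplicities]{A short proof of the semicontinuity of characteristic multiplicities in hypergeometric families}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Schulze and Walther conjectured, and Tan recently proved, that for any rational projective weight the multiplicities in the characteristic cycle of an $A$-hypergeometric system are Zariski upper semicontinuous functions of the parameter. We give a short direct proof, which also covers Tan's theorem on general filtered families. After truncation and localization along one component, the Rees module of the family becomes a finite module over a commutative ring. The multiplicity is the infimum of the normalized fiber dimensions of these modules, so its upper level sets are defined by the vanishing of minors. Constructibility and specialization along curves, the two main steps of the earlier proof, are not needed and are recovered as consequences of the construction.
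\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The multiplicities in the characteristic cycle of an $A$-hypergeometric system can jump at special parameters. Tan \cite{Tan26} has shown that they jump only upwards, and along Zariski closed sets. In this note we deduce this from the fact that the rank of a matrix drops on a closed set.

Fix an integer $d\times n$ matrix $A=(a_{ij})$ with columns $a_1,\ldots,a_n$. Denote by $D$ the complex Weyl algebra on $x_1,\ldots,x_n,\partial_1,\ldots,\partial_n$. The toric ideal $I_A\subseteq\C[\partial]$ is generated by the binomials $\partial^{w_+}-\partial^{w_-}$, where $w_+$ and $w_-$ are the positive and negative parts of a vector $w\in\Z^n$ with $Aw=0$. The $A$-hypergeometric system \cite{GZK89} with parameter $\beta\in\C^d$ is
\[
M_A(\beta)=D\big/\bigl(DI_A+\textstyle\sum_{i}D(E_i-\beta_i)\bigr),
\quad E_i=\sum_{j}a_{ij}x_j\partial_j.
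\]
We call $L=(u,v)\in\Q^n\times\Q^n$ a \emph{projective weight} when all the sums $u_j+v_j$ equal one number $c>0$. Giving $x_j$ degree $u_j$ and $\partial_j$ degree $v_j$ filters $D$ and its quotient $M_A(\beta)$, and $\gr^LD$ is the polynomial ring $W=\C[x,\xi]$.

For $\tau\subseteq\{1,\ldots,n\}$, let $O_A^\tau$ be the set of $\xi\in\C^n$ such that $\xi_j=0$ for $j\notin\tau$ and, for some $\chi\in\Hom(\Z A,\C^*)$, $\xi_j=\chi(a_j)$ for all $j\in\tau$. The conormal space of this torus orbit and its closure are
\[
C_A^\tau=\{(x,\xi):\xi\in O_A^\tau,\ \textstyle\sum_j a_jx_j\xi_j=0\},
\quad \Lambda_\tau=\overline{C_A^\tau}.
\]
With $P_\tau\subset W$ the prime ideal of $\Lambda_\tau$ and $\ell$ denoting length, put
\begin{equation}\label{eq:intro-mu}
\mu_{A,0}^{L,\tau}(\beta)=\ell_{W_{P_\tau}}\bigl(\gr^LM_A(\beta)\bigr)_{P_\tau}.
\end{equation}
The customary hypotheses are that $A$ has rank $d$, its columns are nonzero, and $\N A$ is pointed. Under them, Schulze and Walther \cite[Corollary~4.17]{SW08} showed that the characteristic components are indexed by a polyhedral complex $\Phi_A^L$, the $(A,L)$-umbrella, so that
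\[
\CC^L(M_A(\beta))=\sum_{\tau\in\Phi_A^L}\mu_{A,0}^{L,\tau}(\beta)[\Lambda_\tau].
\]

For the order filtration and $\tau=\varnothing$, the number \eqref{eq:intro-mu} is the holonomic rank, whose upper semicontinuity is due to Matusevich, Miller, and Walther \cite{MMW05}. The same property was conjectured for all $L$ and all $\tau\in\Phi_A^L$ in \cite[Conjecture~4.27]{SW08}. Berkesch and Fern\'andez-Fern\'andez \cite[Section~6]{BFF20} established it under convexity assumptions, and Tan \cite[Theorem~1.1]{Tan26} settled the general case. This is the theorem that we reprove. The customary hypotheses play no part in the argument, so we omit them.

\begin{theorem}\label{thm:gkz}
For any $A\in\Z^{d\times n}$, any rational projective weight $L$, any $\tau\subseteq\{1,\ldots,n\}$, and any $r\in\Z$, the parameters $\beta$ with $\mu_{A,0}^{L,\tau}(\beta)\ge r$ form a Zariski closed subset of $\C^d$.
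\end{theorem}

As in \cite{Tan26}, this is a case of a statement about filtered families. Consider a commutative $\C$-algebra $B$ of finite type and a finitely generated module $M$ over $D_B=D\otimes_\C B$. We require of some good filtration on $M$ that it satisfy Tan's \emph{product support condition}: there are distinct irreducible $n$-dimensional subvarieties $\Lambda_1,\ldots,\Lambda_q$ of $\Spec W$ with
\begin{equation}\label{eq:support}
\Supp\gr^LM\subseteq(\Lambda_1\cup\cdots\cup\Lambda_q)\times\Spec B.
\end{equation}
For a closed point $b$ with maximal ideal $\mm_b$, let $\mu_i(M_b)$ be the multiplicity of $\Lambda_i$ in the characteristic cycle of $M_b=M/\mm_bM$.

\begin{theorem}[{\cite[Theorem~1.2]{Tan26}}]\label{thm:general}
If \eqref{eq:support} holds, then every function $b\mapsto\mu_i(M_b)$ on the closed points of $\Spec B$ is upper semicontinuous for the Zariski topology. These $q$ functions are all constant on the members of one finite partition of $\Spec B$ into locally closed sets.
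\end{theorem}

Tan's proof, the only earlier one that we know, has three stages \cite[Sections~3 and~4]{Tan26}. The first is a specialization formula over a discrete valuation ring, obtained from identities in Grothendieck groups and a local Euler characteristic. The second is constructibility, obtained from generic freeness, prime filtrations, and induction on the dimension. The third joins the strata by curves.

Our proof uses none of these. Let $\MM$ be the Rees module of $M$, with Rees parameter $h$, and fix $i$. We localize $\MM/h^k\MM$ at the generic point of $\Lambda_i$. The result $V_k$ is a finitely generated module over the \emph{commutative} ring $K\otimes_\C B$, where $K$ is a subfield of finite index $e$ in the function field of $\Lambda_i$. We then show that
\begin{equation}\label{eq:inf}
\mu_i(M_b)=\inf_{k\ge1}\frac{\dim_K V_k/\mm_bV_k}{ke}
\end{equation}
at every closed point. Each numerator is the corank of a matrix depending regularly on $b$, and an infimum of upper semicontinuous functions is upper semicontinuous. Apart from textbook commutative algebra and algebraic geometry, the only result quoted in the proof is Ore's construction of rings of fractions.

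The closest precedent is the proof for the holonomic rank in \cite[Lemma~2.4 and Theorem~2.6]{MMW05}, which uses the fiber dimensions of a coherent module over $\C(x)\otimes_\C B$. There, finite generation is lifted from the associated graded module because the order filtration is bounded below. A general projective filtration is not, and we pass to $\MM/h^k\MM$ for this reason. Localizing the Rees ring modulo powers of $h$ is the approach to algebraic microlocalization of Asensio, Van den Bergh, and Van Oystaeyen \cite{AVV89}; localization modulo $h^2$ already occurs in Gabber's work \cite{Gab81}. Formula \eqref{eq:inf} is an analogue of Samuel's limit formula in dimension one, and transferring semicontinuity from colengths to their normalized limit is familiar in commutative multiplicity theory; see \cite{Smi19}. Our contribution is to combine these ideas, using a field $K$ that acts on all the localized truncations.

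Section~\ref{sec:filtered} describes the fibers of a Rees module. In Section~\ref{sec:local} we construct the modules $V_k$ and prove \eqref{eq:inf}. Theorems~\ref{thm:general} and~\ref{thm:gkz} are deduced in Sections~\ref{sec:usc} and~\ref{sec:gkz}. Section~\ref{sec:curve}, which is not needed for either theorem, recovers Tan's specialization formula from the same construction.

\section{Filtered families and their fibers}\label{sec:filtered}

Modules are left modules, \emph{finite} means finitely generated, and unmarked tensor products are over $\C$. We write $0:_Vz$ for the kernel of a central element $z$ on a module $V$. In this section and the next, $B$ may be any Noetherian commutative $\C$-algebra, and $b$ denotes a closed point with residue field $\C$.

Rescaling $L$ has no effect on multiplicities, so we assume that $u,v\in\Z^n$. Let $F_iD$ be the span of the monomials $x^\alpha\partial^\gamma$ with $u\cdot\alpha+v\cdot\gamma\le i$. The Rees algebra
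\[
\RR=\bigoplus_{i\in\Z}F_iD\,h^i\subseteq D[h,h^{-1}]
\]
contains $h$ as a central element, and $\RR/h\RR=W$. The elements $X_j=x_jh^{u_j}$ and $Y_j=\partial_jh^{v_j}$ of $\RR$ lift $x_j$ and $\xi_j$. Because $L$ is projective, they satisfy
\begin{equation}\label{eq:relations}
[X_i,X_j]=[Y_i,Y_j]=0,\quad [Y_i,X_j]=\delta_{ij}h^c.
\end{equation}

\begin{definition}\label{def:good}
An exhaustive increasing filtration $(F_iM)_{i\in\Z}$ of a $D_B$-module $M$ is \emph{good} if its \emph{Rees module} $\MM=\bigoplus_iF_iM\,h^i$ is a finite $(\RR\otimes B)$-submodule of $M[h,h^{-1}]$. We then put $G=\gr M=\MM/h\MM$, a finite module over $W_B=W\otimes B$. We filter the fiber $M_b$ by the images of the $F_iM$. Under \eqref{eq:support}, its \emph{multiplicity} along $\Lambda_i$ is
\[
\mu_i(M_b)=\ell_{W_{P_i}}(\gr M_b)_{P_i},\quad P_i=I(\Lambda_i).
\]
\end{definition}

The filtration on $M_b$ is good, since its Rees module is a quotient of $\MM/\mm_b\MM$. Hence these are the usual coefficients of the characteristic cycle \cite[Definition~4.4]{SW08}. The difficulty is that $\gr M_b$ may be a proper quotient of $G/\mm_bG$. The following lemma interpolates between the two.

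\begin{lemma}\label{lem:layers}
Put $N=\MM/\mm_b\MM$. Multiplication by $h$ gives surjections of finite $W$-modules
\[
G/\mm_bG=N/hN\longrightarrow hN/h^2N\longrightarrow h^2N/h^3N\longrightarrow\cdots,
\]
and $h^jN/h^{j+1}N\simeq\gr M_b$ for all sufficiently large $j$.
\end{lemma}

\begin{proof}
Only the last assertion needs proof. The surjection $h^j:N\to h^jN/h^{j+1}N$ has kernel $hN+(0:_Nh^j)$. These kernels increase with $j$, and $N/hN$ is a Noetherian $W$-module. They are therefore eventually equal to $hN+U$, where $U=\bigcup_j(0:_Nh^j)$. Now $U$ is the kernel of
\[
N\longrightarrow N[h^{-1}]=M_b[h,h^{-1}],
\]
and the image of this map is the Rees module of $M_b$. Thus $N/(hN+U)\simeq\gr M_b$.
\end{proof}

\section{Localization along a characteristic component}\label{sec:local}

Assume \eqref{eq:support} and fix one component $\Lambda=\Lambda_i$. Write $P=P_i$, $\mu=\mu_i$, and $\kappa=\Frac(W/P)$.

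\subsection{Commuting coordinates}

The first lemma rests on the elementary fact that an $n$-dimensional subspace of a symplectic space of dimension $2n$ has a Lagrangian complement.

\begin{lemma}\label{lem:coordinates}
There are pairwise commuting elements $z_1,\ldots,z_n\in\RR$ whose images in $\kappa$ form a transcendence basis over $\C$.
\end{lemma}

\begin{proof}
Write the tangent space at a smooth point of $\Lambda$ as the image of an injective linear map $y\mapsto(x,\xi)=(Qy,Q'y)$, with $n\times n$ matrices $Q,Q'$. Choose a symmetric complex matrix $\Gamma=(\gamma_{jl})$ for which $H=Q'+\Gamma Q$ has the largest possible rank.

We claim that $H$ is invertible. Suppose that $Hy=0$ with $y\ne0$. Then $Qy\ne0$, for otherwise $Q'y=0$ as well. Since $\C^n$ is not a union of two proper subspaces, there is a column vector $a\notin\im H$ with $a^{\mathsf T}Qy\ne0$. Replacing $\Gamma$ by $\Gamma+aa^{\mathsf T}$ replaces $H$ by $H'=H+aa^{\mathsf T}Q$. As $H'y$ is a nonzero multiple of $a$, the image of $H'$ contains $a$, and hence also $\im H$. This contradicts the choice of $\Gamma$.

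The map $\Lambda\to\C^n$ given by $(x,\xi)\mapsto\xi+\Gamma x$ thus has invertible differential at a smooth point, so it is dominant. Its coordinates are the images of $z_j=Y_j+\sum_l\gamma_{jl}X_l$, and \eqref{eq:relations} gives $[z_j,z_l]=(\gamma_{lj}-\gamma_{jl})h^c=0$.
\end{proof}

Fix such elements. Put $K=\C(z_1,\ldots,z_n)$ and $e=[\kappa:K]<\infty$.

\subsection{Truncated Rees modules}

A multiplicative subset $S$ of a ring $\mathscr A$ is a \emph{left denominator set} if, for all $a\in\mathscr A$ and $s\in S$, the set $Sa\cap\mathscr As$ is nonempty and $as=0$ implies $0\in Sa$. In that case the ring of fractions $S^{-1}\mathscr A$ exists, the functor $V\mapsto S^{-1}V$ on left modules is exact, and $V\to S^{-1}V$ is universal among maps to modules on which $S$ acts bijectively \cite[Chapter~10]{GW04}.

We take for $S$ the set of elements of $\RR$ whose images in $W$ lie outside $P$. The next lemma is standard (compare \cite{AVV89}), and we include its proof.

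\begin{lemma}\label{lem:ore}
For each $k\ge1$, the image of $S$ in $\RR/h^k\RR$ is a left denominator set.
\end{lemma}

\begin{proof}
Let $s\in S$. Since $\RR/h\RR$ is commutative, the operator $a\mapsto sa-as$ maps $h^j\RR$ into $h^{j+1}\RR$. Its $k$th power is therefore zero on $\RR/h^k\RR$. In this ring we obtain
\[
s^ka=\sum_{j=1}^k(-1)^{j-1}\binom kj s^{k-j}as^j.
\]
The right side is a left multiple of $s$, and it vanishes if $as=0$.
\end{proof}

For an $\RR$-module $V$ killed by some $h^k$, write $V_P=S^{-1}V$. By the universal property this does not depend on $k$, and it is the ordinary localization at $P$ when $hV=0$.

Every nonzero element of the commutative subring $\C[z_1,\ldots,z_n]\subseteq\RR$ belongs to $S$. Hence $V\mapsto V_P$ is an exact functor to $K$-vector spaces, and it takes $(\RR\otimes B)$-modules to $(K\otimes B)$-modules. If $hV=0$, then $K$ acts as a subfield of the local ring $W_P$, whose residue field is $\kappa$. When $V_P$ has finite length, this gives
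\begin{equation}\label{eq:length-dim}
\dim_KV_P=e\,\ell_{W_P}(V_P).
\end{equation}

\begin{proposition}\label{prop:key}
For each $k\ge1$, the module $V_k=(\MM/h^k\MM)_P$ is finite over $K\otimes B$. For each $b$, the integers
\[
\dim_KV_k/\mm_bV_k-ke\,\mu(M_b),\quad k\ge1,
\]
are nonnegative and bounded. In particular, \eqref{eq:inf} holds.
\end{proposition}

\begin{proof}
By \eqref{eq:support}, a power of $P_1\cdots P_q$ annihilates $G$. For $j\ne i$ the ideal $P_j$ is not contained in $P$, because $\Lambda_j$ and $\Lambda$ are distinct irreducible varieties of equal dimension. Hence a power of $P$ annihilates $G_P$. Each quotient $P^aG_P/P^{a+1}G_P$ is finite over $\kappa\otimes B$, and so over $K\otimes B$. It follows that $G_P$ is finite over $K\otimes B$. As $h$ is injective on $\MM$, the powers of $h$ filter $V_k$ with $k$ successive quotients isomorphic to $G_P$. This proves the first assertion.

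Put $N=\MM/\mm_b\MM$ and $\lambda_j=\ell_{W_P}(h^jN/h^{j+1}N)_P$. The length $\lambda_0$ is finite, since $(N/hN)_P$ is a finite $W_P$-module killed by a power of $P$. By Lemma~\ref{lem:layers},
\[
\lambda_0\ge\lambda_1\ge\lambda_2\ge\cdots,
\quad\text{and}\quad \lambda_j=\mu(M_b)\ \text{ for }j\gg0.
\]
Exactness of localization identifies $V_k/\mm_bV_k$ with $(N/h^kN)_P$. Filtering this module by powers of $h$ and using \eqref{eq:length-dim}, we find
\[
\dim_KV_k/\mm_bV_k-ke\,\mu(M_b)=e\sum_{j=0}^{k-1}\bigl(\lambda_j-\mu(M_b)\bigr).
\]
All the differences $\lambda_j-\mu(M_b)$ are nonnegative, and only finitely many are nonzero.
\end{proof}

\section{Upper semicontinuity and stratification}\label{sec:usc}

Let $B$ again be of finite type over $\C$. The bound in Proposition~\ref{prop:key} is allowed to depend on $b$. No uniformity is required, because \eqref{eq:inf} is an infimum.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
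Fix $i$ and an integer $r$. By \eqref{eq:inf},
\begin{equation}\label{eq:intersection}
\{b:\mu_i(M_b)\ge r\}=\bigcap_{k\ge1}\{b:\dim_KV_k/\mm_bV_k\ge rke\}.
\end{equation}
The ring $K\otimes B$ is Noetherian, so $V_k$ is the cokernel of a finite matrix $\Theta_k$ over it, with $p_k$ rows, say. Evaluation at $b$ gives a matrix $\Theta_k(b)$ over $K$, and
\[
\dim_KV_k/\mm_bV_k=p_k-\rank\Theta_k(b).
\]
Thus the $k$th set on the right of \eqref{eq:intersection} is empty or is defined by the vanishing of minors of $\Theta_k$. Write such a minor as $\sum_\nu g_\nu\otimes f_\nu$, with $f_\nu\in B$ and with $g_\nu\in K$ linearly independent over $\C$. It vanishes at $b$ exactly when all the $f_\nu$ do. Every set on the right of \eqref{eq:intersection} is therefore Zariski closed, and so is the intersection.

Taking $k=1$ in \eqref{eq:inf} gives $0\le\mu_i(M_b)\le p_1$ for all $b$. Hence each $\mu_i$ takes finitely many values, and each of its level sets is a difference of two closed sets. Intersecting these level sets for $i=1,\ldots,q$ produces the required partition.
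\end{proof}

\begin{example}
The infimum in \eqref{eq:inf} need not be attained. Following \cite[Example~3.7]{Tan26}, take $n=1$, $B=\C[t]$, and $M=B[x]$, with the good order filtration whose Rees module is $(t,h^m)B[x,h]$, where $m\ge1$. At $t=0$ we have $N\simeq\C[x,h]\oplus\C[x,h]/(h^m)$. For the zero section, the $k$th term of \eqref{eq:inf} is $1+\min(k,m)/k$, while the multiplicity is $1$.
\end{example}

\section{Hypergeometric families}\label{sec:gkz}

It remains to check \eqref{eq:support} for the hypergeometric family. Put $B=\C[b_1,\ldots,b_d]$ and
\[
M=D_B\big/\bigl(D_BI_A+\textstyle\sum_iD_B(E_i-b_i)\bigr),
\]
filtered by the images of the $F_iD\otimes B$. This filtration is good. The fiber of $M$ at $\beta$ is $M_A(\beta)$, with the filtration used in \eqref{eq:intro-mu}.

We need only the following weak form of the description of the characteristic variety in \cite{Ado94} and \cite[Proposition~3.8]{SW08}. It can be proved directly, without the umbrella.

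\begin{lemma}\label{lem:support}
The varieties $\Lambda_\tau$, for $\tau\subseteq\{1,\ldots,n\}$, are distinct, irreducible, and of dimension $n$. The support of $\gr M$ is contained in $\bigcup_\tau\Lambda_\tau\times\C^d$.
\end{lemma}

\begin{proof}
Let $\rho$ be the rank of the columns indexed by $\tau$. The orbit $O_A^\tau$ is irreducible of dimension $\rho$, and $C_A^\tau$ is a vector bundle of rank $n-\rho$ over it. So $\Lambda_\tau$ is irreducible of dimension $n$. It determines $\tau$ as the set of $j$ for which $\xi_j$ does not vanish identically on it.

Let $(x,\xi,\beta)$ be a closed point of $\Supp\gr M$. The symbol of every element of the left ideal defining $M$ vanishes at this point. Since $c>0$, the class of $E_i-b_i$ in degree $c$ is $\sum_ja_{ij}x_j\xi_j$, and hence $\sum_ja_jx_j\xi_j=0$.

Put $\tau=\{j:\xi_j\ne0\}$, and let $w\in\Z^n$ be a nonzero vector supported on $\tau$ with $Aw=0$. The symbol of $\partial^{w_+}-\partial^{w_-}$ is one of $\xi^{w_+}$, $-\xi^{w_-}$, and $\xi^{w_+}-\xi^{w_-}$. The first two are nonzero at our point, so the symbol is the third, and $\xi^w=1$. Consequently $a_j\mapsto\xi_j$, for $j\in\tau$, defines a homomorphism $\sum_{j\in\tau}\Z a_j\to\C^*$. It extends to $\Z A$ because $\C^*$ is divisible. Thus $\xi\in O_A^\tau$ and $(x,\xi)\in C_A^\tau$. Closed points are dense in the support, so the inclusion follows.
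\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gkz}]
By Lemma~\ref{lem:support}, the family $M$ satisfies \eqref{eq:support} with the components $\Lambda_\tau$. The multiplicity of its fiber at $\beta$ along $\Lambda_\tau$ is $\mu_{A,0}^{L,\tau}(\beta)$. Apply Theorem~\ref{thm:general}.
\end{proof}

\section{Specialization along a curve}\label{sec:curve}

The modules $V_k$ also give the size of a jump. Let $B=R$ be the local ring at a closed point of a smooth complex curve, with maximal ideal $(t)$, and let $M$ be a $D_R$-module with a good filtration satisfying \eqref{eq:support}. The generic fiber $M_\eta=M\otimes_R\Frac R$ has associated graded module $G\otimes_R\Frac R$. Its multiplicity $\mu_i(M_\eta)$ is therefore the length of $G$ at the prime $P_iW_R$. The following formula is due to Tan \cite[Theorem~3.1]{Tan26}, who builds on the case of the order filtration treated by Wu \cite{Wu22}.

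\begin{theorem}\label{thm:curve}
Put $T=0:_Mt=\Tor_1^R(M,\C)$. Then $\mu_i(M/tM)-\mu_i(M_\eta)=\mu_i(T)$ for every $i$.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:local}. The ring $K\otimes R$ is a Noetherian domain whose localization at $(t)$ is a discrete valuation ring with residue field $K$. The structure theorem for finite modules over that localization gives
\begin{equation}\label{eq:index}
\dim_KV_k/tV_k-\dim_K(0:_{V_k}t)=\rank_{K\otimes R}V_k=k\rank_{K\otimes R}G_P.
\end{equation}
The ranks of the modules $P^aG_P/P^{a+1}G_P$ over the domain $\kappa\otimes R$ add up to $\mu(M_\eta)$, and $\kappa\otimes R$ is free of rank $e$ over $K\otimes R$. The right side of \eqref{eq:index} is thus $ke\,\mu(M_\eta)$. By Proposition~\ref{prop:key}, the first term on the left is $ke\,\mu(M/tM)+O(1)$ as $k\to\infty$.

For the second term, note that $\RR\otimes R$ is Noetherian, being an iterated Ore extension of $R[h]$ in the variables $X_j,Y_j$. Hence $\TT=0:_\MM t$ is finite over $\RR$, and it is the Rees module of a good filtration on $T$ with $\gr T\subseteq G$. Put $N=\MM/t\MM$. The snake lemma for multiplication by $t$ on $0\to\MM\xrightarrow{h^k}\MM\to\MM/h^k\MM\to0$, followed by localization, yields
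\[
0\longrightarrow(\TT/h^k\TT)_P\longrightarrow 0:_{V_k}t\longrightarrow(0:_Nh^k)_P\longrightarrow0.
\]
The middle term has finite dimension over $K$. The left term has dimension $ke\,\mu(T)$, because $h$ is injective on $\TT$. The right term is independent of $k$ for large $k$, because $N$ is Noetherian. So $\dim_K(0:_{V_k}t)=ke\,\mu(T)+O(1)$. Divide \eqref{eq:index} by $ke$ and let $k\to\infty$.
\end{proof}

Tan combines this formula and the finite stratification with the Gevrey index theorem to prove that Gevrey irregularity is upper semicontinuous. We do not reprove that application, and refer to \cite[Proposition~4.5 and Section~6]{Tan26} for it.

\end{document}
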